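\documentclass[aps,prb,amsmath,amssymb]{revtex4}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Nearly Reflectionless Negative Refraction in the Full Bose-Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A step in the onsite interaction $U$ has been predicted, in mean-field
theory, to refract the excitations of a bosonic Mott insulator negatively.
We prove this effect in the full two-dimensional Bose-Hubbard model at small
hopping $\kappa$. We also show that an interface three lattice columns wide,
made by shaping $U$ alone, reduces the reflection probability from order one
to $O[(\kappa/U)^{10}]$ at all angles short of grazing. Two such interfaces
form a flat lens that restores both propagating and evanescent waves, with
relative error $O[(\kappa/U)^5]$. Finally, we prove that holes at unit
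filling refract negatively, although mean-field theory forbids it.
\end{abstract}

\maketitle

\section{Introduction}

An atom added to, or removed from, the Mott phase of the Bose-Hubbard model
\cite{fisher,jaksch,greiner} travels through the lattice as a quasi-particle.
Its bandstructure depends on the onsite interaction, so a spatial pattern of
interaction strengths can serve as an optical element for it.

A demanding example of such an element is the flat lens \cite{veselago}. To
image perfectly, it must refract negatively, reflect at no angle, and amplify
evanescent waves \cite{pendry}. Negative refraction can come from the
curvature of a band, as in photonic crystals \cite{luo} and graphene
\cite{cheianov}, and a one-dimensional analogue has been observed with cold
atoms \cite{leder}. Transmission at all angles is known for several kinds of
non-interacting wave. These include complementary media for light \cite{pr}
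and for electrons \cite{kobayashi,se}, pseudospin-one particles
\cite{urban}, and honeycomb junctions with a dislocation \cite{ls}.

Henry, Quach, Su, Greentree and Martin \cite{henry} proposed negative
refraction in a Mott insulator. They obtained the refraction angle from the
mean-field dispersion \cite{vanoosten}, simulated a lens in a tight-binding
approximation, and concluded that holes at unit filling cannot refract
negatively. They did not calculate the reflection. Other studies of
scattering at Mott interfaces also approximate the many-body problem
\cite{huber,verlage}. We know of no earlier proof of negative refraction for
the interacting model itself.

Here we work with the Hamiltonian
\begin{equation}
H=-\kappa\sum_{\langle x,y\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)
+\frac12\sum_xU_x\hat n_x(\hat n_x-1)
\end{equation}
at zero temperature and integer filling $g$, with no cutoff on the
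occupations. The square lattice is rotated by 45 degrees: its sites are
$x=(n,m)$ with $n+m$ even, and their neighbours are $(n\pm1,m\pm1)$. We call
$n$ the column index and write $A$ for the adjacency matrix. The small
parameter is $\lambda=\kappa/U$, where $U$ is a reference value with
\begin{equation}\label{range}
|U_x-U|\le U/(8g).
\end{equation}

Section II reduces the motion of one excitation exactly to a one-body
problem. Section III constructs an interface with reflection probability
$O(\lambda^{10})$ (Theorem \ref{main}) and then treats holes at unit filling
(Theorem \ref{holes}). Section IV builds the lens (Theorem \ref{lens}). In
the derivations we set $U=1$.

\section{Excitations: Exact One-Body Description}

Particles and holes can be handled together. For particles put $a_x=b_x$,
$\alpha=g$ and $J=g+1$. For holes put $a_x=b_x^\dagger$, $\alpha=1-g$ and
$J=g$. On a finite piece $\Lambda$ of the lattice, let $\Omega$ be the ground
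state with $g|\Lambda|$ atoms, $E_0$ its energy, and $H'=H-E_0$. The Green
function and its matrix inverse are
\begin{equation}
G_{xy}(z)=\langle a_x(z-H')^{-1}a_y^\dagger\rangle
-\langle a_y^\dagger(z+H')^{-1}a_x\rangle,\qquad \Gamma(z)=G(z)^{-1}.
\end{equation}
At $\kappa=0$ the matrix $\Gamma$ is diagonal, with entries $f(U_x,z)$. For
particles
\begin{equation}\label{f}
f(U_x,z)=\frac{(z-gU_x)\,[z-(g-1)U_x]}{z+U_x},
\end{equation}
and for holes $z$ is replaced by $-z$ on the right. The dispersion used in
Ref.~\cite{henry} is the zero set of the first-order truncation
\begin{equation}\label{mf}
\Gamma^{\rm MF}=f+\kappa A.
\end{equation}

To go beyond Eq.~(\ref{mf}), give each bond $\ell$ its own complex hopping
$\kappa_\ell$, with $|\kappa_\ell|\le\lambda$. Each monomial in the
$\kappa_\ell$ defines a multigraph of bonds. We call a matrix $K$
\emph{linked} if its entries are power series with the following properties.
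\begin{itemize}
\item The constant term is diagonal. Any other monomial in $K_{xy}$ has a
connected multigraph containing $x$ and $y$. The vertices of odd degree are
$x$ and $y$, or there are none if $x=y$.
\item Each coefficient depends only on its multigraph and, analytically, on
$z$ and on the interactions at the vertices.
\item The part of degree $j$ has entries bounded by $C^{j+1}\lambda^j$.
\end{itemize}
In this section $C$ denotes constants that depend only on $g$.

A row of the degree-$j$ part has at most $(2j+1)^2$ nonzero entries, so the
series converges in the row-sum norm for small $\lambda$. Products of linked
matrices are therefore linked. By the Neumann and binomial series, so are
inverses when the constant term is bounded away from zero, and square roots
when it is a positive scalar.

\begin{lemma}\label{red}
There is $\lambda_0(g)>0$, independent of $\Lambda$, such that the following
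hold under Eq.~(\ref{range}) for $\lambda<\lambda_0$.

(a) In the sector with one atom added (removed), the lowest $|\Lambda|$
levels form an isolated band. It has an orthonormal basis, labelled by the
sites, in which $H'$ is a linked real symmetric matrix $h$.

(b) For $|z-\alpha|\le1/8$, we have $\Gamma(z)=N^{-1/2}(z-h)B(z)^{-1}$. The
matrices $N^{\pm1/2}$ and $B^{\pm1}$ are linked, and their constant terms are
positive for real $z$.

(c) The diagonal of $\Gamma$ is even in $\kappa$. For neighbours,
$\Gamma_{xy}=\kappa+\kappa^3\phi(U_x,U_y,z)+O(\kappa^5)$ with $\phi$
symmetric in $U_x,U_y$. All other entries contain only monomials of degree at
least six.
\end{lemma}

The proof uses the exponential ansatz of Kirkwood and Thomas \cite{kt}. We
follow Yarotsky \cite{yarotsky}, who constructed quasi-particle bands for
bounded, translation-invariant perturbations. Boson hopping is unbounded and
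our system is inhomogeneous, so we give the estimates in full. Part (c) is a
convergent form of one-particle irreducibility in the hopping expansion
\cite{metzner,freericks}.

\subsection{Excitations: Convergence of the Expansion}

Label the occupation states by $\sigma_x=n_x-g$. Put
$|\sigma|=\sum_x|\sigma_x|$ and call $\sum_x\sigma_x$ the charge. In this
subsection we subtract $(g-\frac12)$ times the charge from $H$, which only
shifts $z$, and we measure the onsite energy $H_0$ from $\sigma=0$. Then
Eq.~(\ref{range}) gives
\begin{equation}\label{gap}
H_0(\sigma)\ge\tfrac38|\sigma|,\qquad
|H_0(\sigma)-\tfrac12|\le\tfrac18\ \text{ if }|\sigma|=1 .
\end{equation}

Define the product of two basis states to be $\sigma+\sigma'$ if their
supports are disjoint, and zero otherwise. This makes the states a
commutative algebra, whose unit $1$ is the state $\sigma=0$. The operator
$H_0$ obeys the Leibniz rule. The hopping
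$V_\ell=-(b_x^\dagger b_y+b_y^\dagger b_x)$ on $\ell=(x,y)$ commutes with
multiplication by any $\sigma$ whose support misses $\ell$. The norms
\begin{equation}
\|v\|=\sum_\sigma|v_\sigma|,\qquad
\|v\|_\ell=\sum_\sigma(1+|\sigma_x|+|\sigma_y|)\,|v_\sigma|
\end{equation}
are submultiplicative, and
\begin{equation}\label{basic}
\|V_\ell v\|\le(2g+1)\|v\|_\ell,\qquad
\sum_{\ell\text{ meeting supp}\,\sigma}\|\sigma\|_\ell\le8|\sigma| .
\end{equation}
The first bound follows from
$\sqrt{(n_x+1)n_y}+\sqrt{(n_y+1)n_x}\le n_x+n_y+1$.

We seek $\Omega=e^c$, where $c$ has charge zero and no constant term. Let
$c_\ell$ be the part of $c$ whose support meets $\ell$. The eigenvalue
equation becomes
\begin{equation}
H_0c+\sum_\ell\kappa_\ell W_\ell(c)=E_0,\qquad
W_\ell(c)=e^{-c_\ell}V_\ell e^{c_\ell}.
\end{equation}
Put $\tn{c}=\max_s\sum_{\sigma:\sigma_s\ne0}|\sigma||c_\sigma|$. On the unit
ball of this norm $\|c_\ell\|_\ell\le4$. Hence $\|W_\ell(c)\|\le C$ and
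$\|W_\ell(c)-W_\ell(c')\|\le C\|c_\ell-c'_\ell\|_\ell$.

Fix a site $s$, and let $\Pi$ delete all terms with $\sigma_s\neq0$. This map
respects products, and it commutes with $V_\ell$ except on the four bonds at
$s$. On every other bond $(1-\Pi)W_\ell(c)=W_\ell(c)-W_\ell(\Pi c)$, so
Eq.~(\ref{basic}) gives $\sum_\ell\|(1-\Pi)W_\ell(c)\|\le C$. By
Eq.~(\ref{gap}), the polynomial map
$c\mapsto-H_0^{-1}\sum_\ell\kappa_\ell W_\ell(c)$, with the constant term of
the sum dropped, sends the unit ball into the ball of radius $C\lambda$. By
Cauchy's estimate it is a contraction on the ball of radius $1/2$ for small
$\lambda$. Its fixed point is holomorphic in the hoppings.

Now $\tilde H=e^{-c}H'e^c$ equals $H_0+F$, where
\begin{equation}
F\sigma=\sum_\ell\kappa_\ell
\left[e^{-c_\ell}V_\ell(e^{c_\ell}\sigma)-W_\ell(c)\,\sigma\right].
\end{equation}
Only bonds meeting the support of $\sigma$ contribute, so
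$\|F\sigma\|\le C\lambda|\sigma|$. Each charge sector is finite dimensional,
and Gershgorin's theorem places its spectrum in the discs of radius
$C\lambda|\sigma|$ about $H_0(\sigma)$. For real hoppings, $\Omega$ is
therefore the unique ground state. In the sectors of charge $\pm1$, either
$|\sigma|=1$ or $|\sigma|\ge3$. Thus exactly $|\Lambda|$ eigenvalues, the
lowest ones, lie inside the circle $|z-\frac12|=\frac14$.

Next we bound $G$ on this circle. Define a functional $\omega$ on the neutral
sector by $\omega(1)=1$ and $\omega(\sigma)=-\omega(F\sigma)/H_0(\sigma)$ for
$\sigma\neq0$. These equations are a contraction in the supremum norm. Their
solution is unique, is holomorphic in the hoppings, and obeys
$|\omega(\sigma)|\le1$. For real hoppings
$\langle\Omega|e^cv\rangle/\langle\Omega|\Omega\rangle$ solves the same
equations, and so equals $\omega(v)$. With $\tilde a=e^{-c}ae^c$ and
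$\tilde a^\dagger=e^{-c}a^\dagger e^c$, it follows that
\begin{equation}\label{Gext}
G_{xy}=\omega\big(\tilde a_x(z-\tilde H)^{-1}\tilde a_y^\dagger1\big)
-\omega\big(\tilde a_y^\dagger(z+\tilde H)^{-1}\tilde a_x1\big).
\end{equation}

Only the part of $c$ that meets $x$ survives in $\tilde a_x$ and
$\tilde a_x^\dagger$. Both therefore map $v$ to a vector of norm at most
$C\sum_\sigma(1+|\sigma|)|v_\sigma|$. On the circle
$|z\mp H_0(\sigma)|\ge|\sigma|/8$ in the sectors of charge $\pm1$, so the
Neumann series gives
\[
\sum_\sigma|\sigma|\,\big|[(z\mp\tilde H)^{-1}v]_\sigma\big|\le C\|v\|.
\]
Hence Eq.~(\ref{Gext}) is holomorphic in the hoppings and bounded by $C$.
Cauchy's estimate gives the required bound on its part of degree $j$.

To read off the coefficient of a monomial, set all hoppings absent from it to
zero. The ground state then factorises over connected components. So $G_{xy}$
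depends only on the component of $x$, and it vanishes unless that component
contains $y$. The substitution $b_s\to-b_s$ reverses the hoppings at $s$ and
gives the rule on odd vertices. Analytic dependence on the interactions
follows from finite-dimensional perturbation theory on the component. Thus
$G$ is linked on the circle.

\subsection{Excitations: The Band and the Range of $\Gamma$}

Undo the shift of $z$, so that the circle is $|z-\alpha|=1/4$, and let $P$
project onto the band. The matrices
\begin{equation}
N=\oint\frac{dz}{2\pi i}\,G(z),\qquad N'=\oint\frac{dz}{2\pi i}\,zG(z)
\end{equation}
are linked, with entries $\langle a_xPa_y^\dagger\rangle$ and
$\langle a_xH'Pa_y^\dagger\rangle$. The constant term of $N$ is $J$, so the
$|\Lambda|$ vectors $Pa_y^\dagger\Omega$ are a basis of the band.
Orthonormalising them with $N^{-1/2}$ proves part (a), with
$h=N^{-1/2}N'N^{-1/2}$.

Inside the circle,
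\begin{equation}
G(z)=N^{1/2}(z-h)^{-1}N^{1/2}+G_{\rm reg}(z),\qquad
G_{\rm reg}(z)=\oint\frac{dw}{2\pi i}\frac{G(w)}{w-z}.
\end{equation}
This is part (b), with $B=N^{1/2}+G_{\rm reg}N^{-1/2}(z-h)$. The constant
term of $B$ is $(z-\alpha U_x)/[\sqrt J f(U_x,z)]$. By Eqs.~(\ref{range}) and
(\ref{f}), it is bounded away from zero for $|z-\alpha|\le1/8$ and is
positive for real $z$.

For part (c), suppose that a bond $\ell$ is the only connection between two
subsystems, and let $A_\ell$ be its adjacency matrix. Apply first-order
perturbation theory in $\kappa_\ell$ to the imaginary-time Green function.
The four-point function that appears factorises between the subsystems, each
of which conserves its atom number at $\kappa_\ell=0$. The result is
$\partial G/\partial\kappa_\ell=-GA_\ell G$ at $\kappa_\ell=0$, and it
extends to all $z$ because both sides are rational. Therefore
\begin{equation}\label{bridge}
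\partial\Gamma/\partial\kappa_\ell\,|_{\kappa_\ell=0}=A_\ell ,
\end{equation}
whatever the other hoppings are.

Take a monomial in $\Gamma_{xy}$, with $x$ and $y$ at graph distance
$d\geq1$. For $0\le i<d$, consider the bonds leaving the ball of radius $i$
about $x$. These $d$ sets of bonds are disjoint. Each has odd total
multiplicity, because the ball contains exactly one odd vertex. If one of
these multiplicities is 1, Eq.~(\ref{bridge}) shows that the monomial is
$\kappa_{xy}$ itself. Otherwise its degree is at least $3d$.

For $d=1$ and degree three, all three bonds must touch $x$, and likewise $y$,
so the monomial is $\kappa_{xy}^3$. The degree always has the parity of $d$,
because the lattice is bipartite. This completes the proof of Lemma
\ref{red}.

As $\Lambda$ grows, each coefficient becomes independent of $\Lambda$. The
matrices $h$ and $\Gamma$, and the evolution $e^{-iht}$, therefore converge
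to limits on the infinite lattice. We use these limits from now on, with all
hoppings equal to $\kappa$.

\section{Scattering of Excitations: Diagonal Interface}

Let the interaction take the value $U_n$ in column $n$, and be constant far
to the left ($-$) and far to the right ($+$). The transverse wavenumber $q$,
with $|q|\le\pi/2$, is conserved. On waves $e^{iqm}\psi_n$, the matrix $A$
acts as $2\cos q\,(\psi_{n+1}+\psi_{n-1})$. A scattering state of energy $E$
behaves as
\begin{equation}\label{scat}
\psi_n\simeq e^{ik_-n}+re^{-ik_-n}\quad(n\to-\infty),\qquad
\psi_n\simeq\tau e^{ik_+n}\quad(n\to+\infty).
\end{equation}

By Lemma \ref{red}(b), $B^{-1}$ turns solutions of $\Gamma(E)\psi=0$ into
solutions of the exact Schr\"odinger equation for $h$. It multiplies the two
waves on the left by the same number, because a uniform lattice is symmetric
under $k\to-k$. We can therefore calculate the reflection probability
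$R=|r|^2$ from $\Gamma$. The band is invariant under the many-body evolution,
so there is no inelastic scattering and $1-R$ is the transmission
probability.

The angles follow from the bulk bandstructures. By Lemma \ref{red}(c), the
Fourier symbols of $\Gamma$ on the two sides have the form
\begin{equation}\label{symbol}
\hat\Gamma_\pm\propto\cos k\cos q\pm\rho_\pm+O(\lambda^5),
\end{equation}
with a positive prefactor. The remainder is even in $q$, and its bound also
holds for its derivatives. By Lemma \ref{red}(b), the group velocity on the
contour $\hat\Gamma=0$ is a positive multiple of $-\nabla\hat\Gamma$. Up to
the remainder, it points along $(\sin k\cos q,\ \cos k\sin q)$.

We will have $\rho_+\approx\rho_-$, bounded away from 1 and at least of order
$\lambda$. On the left contour the squared length of this vector is
$\cos^2k+\cos^2q-2\rho_-^2\ge2\rho_-(1-\rho_-)$. If the angle of incidence
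obeys $|\theta_I|\le\theta_0<\pi/2$, then
\begin{equation}\label{aperture}
\sin k_-\cos q\ge c_0\sqrt{\rho_-},\qquad \tan k_-\ge c_0/\sqrt{\rho_-},
\end{equation}
for a constant $c_0>0$. The angle to the normal satisfies
$\tan\theta=\cot k\tan q$, up to a relative error $O(\lambda^5/\rho_-)$.
Since $\cos k_\pm\simeq\mp\rho_\pm/\cos q$, the angle of refraction obeys
\begin{equation}\label{snell}
\frac{\tan\theta_R}{\tan\theta_I}
=-1+O\!\left(\frac{|\rho_+-\rho_-|+\lambda^5}{\rho_-}\right).
\end{equation}

Matching the angles does not remove the reflection. Consider a plain step,
for which $\Gamma/\kappa$ is $A-4\rho$ for $n\le0$ and $A+4\rho$ for $n\ge1$
at leading order. Here $k_+=\pi-k_-$, and matching Eq.~(\ref{scat}) at $n=0$
and $n=1$ gives
\begin{equation}\label{step}
R=\cos^2k_-\ge\rho^2 .
\end{equation}

\subsection{Negative Refraction: Mirror Antisymmetry}

The remedy is a lattice form of the complementary-media principle
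\cite{pr,kobayashi}. Define $(M\psi)_n=(-1)^n\psi_{-n}$, and call a matrix
$K$ \emph{mirror-odd} if $MKM=-K$.

\begin{lemma}\label{mirror}
Let $K$ be symmetric, tridiagonal and mirror-odd, with nonzero off-diagonal
entries. Then every solution of $K\psi=0$ obeys $\psi_{-n}=(-1)^n\psi_n$.
\end{lemma}

Indeed $K_{00}=0$ and $K_{0,-1}=K_{01}$, so row zero gives
$\psi_{-1}=-\psi_1$. The solutions $\psi$ and $M\psi$ then agree at $n=0$ and
$n=1$, and hence everywhere.

In particular, $e^{ikn}$ on the left continues as $e^{i(\pi-k)n}$ on the
right, with $r=0$. This settles the mean-field problem for $\alpha\ne0$.
Choose the bulk values so that $f(U_+,E)=-f(U_-,E)=4\rho\kappa$, and give the
single column between them the value $U_0=E/\alpha$. Then Eq.~(\ref{mf}) is
mirror-odd for every $q$. So $R=0$ and $\theta_R=-\theta_I$ exactly, with no
need for small $\kappa/U$.

The same holds in the tight-binding model when one column has the mean
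potential. The profile $\tanh[10(x-x_0)/a]$ of Ref.~\cite{henry} is within
$10^{-8}$ of such an interface if $x_0$ lies on a column. This suggests that
the weak reflection reported there comes from antisymmetry rather than
adiabaticity.

The full model does not have this symmetry, so we need a stability estimate.
Consider matrices $K_{nn'}=K_\pm(n-n')+K^0_{nn'}$, where the sign is $+$ for
$n\ge0$ and $-$ for $n<0$, and the kernels $K_\pm$ are even. Put
\begin{equation}\label{norm}
\|K\|_*=\sum_{\pm,j}|K_\pm(j)|e^{2|j|}+\sum_{n,n'}|K^0_{nn'}|e^{|n|+|n'|}.
\end{equation}
The degree-$j$ part of a linked matrix has range $j$, and it takes its bulk
values more than $j$ columns from the interface. Its terms of degree at least
$p$ are therefore $O(\lambda^p)$ in this norm, uniformly in $q$. Let $X$ be
the space of sequences with $\sum_n|\chi_n|e^{|n|}<\infty$, and let
$\Theta_-$ and $\Theta_+$ be the indicators of $n<0$ and $n\ge0$.

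\begin{lemma}\label{stable}
Let $K^{\rm ref}$ be real, symmetric and tridiagonal, with positive
off-diagonal entries. Suppose it is constant on each side outside a finite
region, and that its bulk symbols vanish at points $k_\pm\in(0,\pi)$. For $K$
close to $K^{\rm ref}$ in the norm (\ref{norm}), and any $s\in X$, the
equation $K\psi=s$ has a unique solution
\[
\psi=r\Theta_-e^{-ik_-n}+\tau\Theta_+e^{ik_+n}+\chi,\qquad\chi\in X .
\]
Here $k_\pm$ are the nearby zeros of the symbols of $K$. The quantities
$k_\pm,r,\tau,\chi$ are Lipschitz in $K$ and $s$.
\end{lemma}

To prove this, note that the zeros are simple, so they are Lipschitz in $K$
by the implicit function theorem. The bulk kernels annihilate the plane
waves, so $K$ maps the cut-off waves into $X$. By Eq.~(\ref{norm}), the map
$(r,\tau,\chi)\mapsto K\psi$ is bounded from $\mathbb C^2\oplus X$ to $X$ and
is Lipschitz in $K$.

For $K^{\rm ref}$, let $\varphi_-$ and $\varphi_+$ be the homogeneous
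solutions equal to $e^{-ik_-n}$ on the far left and to $e^{ik_+n}$ on the far
right. They carry conserved currents of opposite sign, so their Wronskian
$\mathcal W$ is nonzero. The map is then injective, and the kernel
\begin{equation}\label{kernel}
\varphi_-(\min\{n,n'\})\,\varphi_+(\max\{n,n'\})/\mathcal W
\end{equation}
gives a bounded inverse. A Neumann series extends the inverse to nearby $K$,
which proves the lemma.

The estimates are uniform over compact families of $K^{\rm ref}$. Taking
$s=-K(\Theta_-e^{ik_-n})$ shows that the reflection amplitude in
Eq.~(\ref{scat}) is Lipschitz in $K$. In particular, Eq.~(\ref{step}) holds
in the full model up to $O(\lambda)$.

\subsection{Negative Refraction: The Interacting Model}

Put $\beta=g(g+1)$. Let $\gamma=2g(5g+4)$ for particles and
$\gamma=2(g+1)(5g+1)$ for holes.

\begin{theorem}\label{main}
Consider particles with $g\ge1$ or holes with $g\ge2$, and fix $0<\rho<1$ and
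$\theta_0<\pi/2$. There are real constants $p_0,p_1,p_E$, depending only on
$g$, $\rho$ and the type of excitation, with the following property. For the
profile and energy
\begin{align}
\alpha U_n&=\alpha U-4J\rho\kappa\sgn n
-16\beta\rho^2\frac{\kappa^2}{U}\delta_{n0}
+\frac{\kappa^4}{U^3}\left(p_0\delta_{n0}+p_1\delta_{|n|,1}\right),
\label{profile}\\
E&=\alpha U+(\gamma-16\beta\rho^2)\frac{\kappa^2}{U}+p_E\frac{\kappa^4}{U^3},
\label{energy}
\end{align}
we have, uniformly for $|\theta_I|\le\theta_0$ as $\lambda\to0$,
\begin{equation}
R=O(\lambda^{10}),\qquad\tan\theta_R=-[1+O(\lambda^5)]\tan\theta_I .
\end{equation}
With $p_0=p_1=p_E=0$ the interface is one column wide, and the errors are
$O(\lambda^6)$ and $O(\lambda^3)$ respectively.
\end{theorem}

The idea is that the odd orders in $\lambda$ are mirror-odd automatically,
while the second and fourth orders can be cancelled by adjusting $U_n$. Write
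\begin{equation}
\alpha U_n=\alpha+\lambda u_n+\lambda^2u'_n+\lambda^4u''_n,\qquad
E=\alpha+\lambda^2E'+\lambda^4E'',
\end{equation}
with $u_n=-4J\rho\sgn n$ and with $u',u''$ even in $n$. Replacing $\lambda$
by $-\lambda$ mirrors the profile and reverses the hopping. Every bond joins
adjacent columns, so reversing the hopping amounts to conjugation by
$(-1)^n$. Thus $\Gamma(-\lambda)=M\Gamma(\lambda)M$, and
\begin{equation}
\Gamma=\sum_{j=1}^5\lambda^j\Gamma_j+O(\lambda^6),\qquad
M\Gamma_jM=(-1)^j\Gamma_j .
\end{equation}
By Lemma \ref{red}(c) these five matrices are tridiagonal, and $\Gamma_2$ is
diagonal. The first is $\Gamma_1=A+4\rho\sgn n$.

\emph{Second order.} Put $\eta=\alpha(U_x-1)$. Expanding Eq.~(\ref{f}) gives,
for both types of excitation,
\[
Jf=\lambda^2E'-\eta+\beta\eta^2/J^2+O(\lambda^3).
\]
The degree-two term of $J\Gamma_{xx}$ may be evaluated in the uniform
lattice. By Eq.~(\ref{symbol}), it equals minus the second-order shift of the
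band at $\cos k\cos q=0$.

This shift follows from ordinary perturbation theory \cite{fm}. On each of
its four bonds, the excitation removes the pair fluctuation energy
$-2\beta\lambda^2$. It replaces it by $-g(g+2)\lambda^2/2$ for a particle, or
by $-(g^2-1)\lambda^2/2$ for a hole. It also acquires the two-step hopping
$-\beta\lambda^2(A^2-4)$. At $A=0$ these terms sum to $\gamma\lambda^2$, so
\begin{equation}
J(\Gamma_2)_{nn}=E'-\gamma-u'_n+16\beta\rho^2(1-\delta_{n0}).
\end{equation}
This vanishes for the values in Eqs.~(\ref{profile}) and (\ref{energy}).

\emph{Fourth order.} The only off-diagonal part of $\Gamma_4$ comes from
expanding $\kappa^3\phi$ to first order in $u$. Since $\phi$ is symmetric,
this part is $\nu(uA+Au)$ for a constant $\nu$, where $u$ is the diagonal
matrix with entries $u_n$. We remove it by passing to
\begin{equation}\label{congr}
\Gamma'=(1-\lambda^3\nu u)\,\Gamma\,(1-\lambda^3\nu u).
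\end{equation}
This changes neither $r$ nor $\rho_\pm$, and it preserves the symmetry under
$\lambda\to-\lambda$. The new fourth-order term is diagonal:
\begin{equation}
J(\Gamma'_4)_{nn}=E''-u''_n+d_n .
\end{equation}

Here $d_n$ is even in $n$ and does not depend on $E''$ or $u''$. It is also
constant for $|n|\ge2$. Indeed, monomials of degree zero and the correction
from Eq.~(\ref{congr}) involve only column $n$. Monomials of degree two
involve columns $n$ and $n\pm1$, and those of degree four are evaluated at
uniform interaction. We therefore obtain $\Gamma_4'=0$ by choosing
\begin{equation}
p_E=-d_2,\qquad p_0=d_0-d_2,\qquad p_1=d_1-d_2 .
\end{equation}

\emph{Conclusion.} What remains is
\begin{equation}\label{Kstar}
\Gamma'/\lambda=K^*+O(\lambda^5),\qquad
K^*=\Gamma'_1+\lambda^2\Gamma'_3+\lambda^4\Gamma'_5,
\end{equation}
in the norm (\ref{norm}), with $K^*$ tridiagonal and mirror-odd. By Lemma
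\ref{mirror}, $K^*$ does not reflect. By Eq.~(\ref{aperture}), $q$ stays in a
compact subset of $\{\cos q>\rho\}$. Lemma \ref{stable}, with
$K^{\rm ref}=\Gamma_1$, now gives $r=O(\lambda^5)$.

Equation (\ref{Kstar}) also gives $\rho_+-\rho_-=O(\lambda^5)$, so
Eq.~(\ref{snell}) gives the angle. If the fourth order is left uncancelled,
the remainder in Eq.~(\ref{Kstar}) is $O(\lambda^3)$. This proves Theorem
\ref{main}.

Lemma \ref{stable} also controls detuning. If $E$, the bulk interactions or
the three interface values are in error by at most $\epsilon\kappa$, with
$\epsilon$ small, then $R=O(\lambda^{10}+\epsilon^2)$.

\subsection{Negative Refraction: Holes at Unit Filling}

For holes at $g=1$ we have $\alpha=0$, and the sign of $f$ near the band does
not depend on $U_x$. This is the origin of the impossibility statement in
Ref.~\cite{henry}. In the full model, however, pair fluctuations move the
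band centre to $24\kappa^2/U_x$.

\begin{theorem}\label{holes}
Let $g=1$, and fix $0<\delta\le1/9$ and $\theta_0<\pi/2$. Take
$U_n=U/(1-\delta\sgn n)$. Then holes of energy $E=24\kappa^2/U$ satisfy,
uniformly for $|\theta_I|\le\theta_0$ as $\lambda\to0$,
\begin{equation}
R=O(\lambda^4),\qquad\tan\theta_R=-[1+O(\lambda^2)]\tan\theta_I .
\end{equation}
For a plain step between the same bulk values, the angles are the same and
$R=O(\lambda)$.
\end{theorem}

Because $\Gamma$ is linked, its degree-two term can be calculated on two
sites $x,y$. There
\[
\Omega=|1,1\rangle+\sqrt2\kappa\left(\frac{|2,0\rangle}{U_x}
+\frac{|0,2\rangle}{U_y}\right)+O(\kappa^2),\qquad
E_0=-2\kappa^2\left(\frac1{U_x}+\frac1{U_y}\right)+O(\kappa^4).
\]
Let $I={\rm diag}(1/U_x,1/U_y)$. In the one-hole basis $H=-\kappa A$, and the
vectors $b_x\Omega,b_y\Omega$ are the columns of
$Z=1+2\kappa AI+O(\kappa^2)$. Hence $G(0)=Y^{-1}-2I+O(\kappa)$, with
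\[
Y=Z^{-1}(E_0+\kappa A)(Z^T)^{-1}=\kappa A+E_0-4\kappa^2AIA+O(\kappa^3).
\]
Inverting gives $\Gamma(0)=Y+2YIY+O(\kappa^3)$. Each bond $(x,y)$ therefore
contributes $-\kappa^2(2/U_x+4/U_y)$ to $\Gamma_{xx}$.

Now sum over the four bonds and use $f(U_x,E)=E+O(\lambda^4)$. On the
infinite lattice this gives
\begin{equation}
\begin{split}
\Gamma_{nn}&=E-8\lambda^2\left(\frac1{U_{n-1}}+\frac1{U_n}
+\frac1{U_{n+1}}\right)+O(\lambda^4)\\
&=8\delta\lambda^2\,[\sgn(n-1)+\sgn n+\sgn(n+1)]+O(\lambda^4).
\end{split}
\end{equation}
Thus $\rho_\pm=6\delta\lambda+O(\lambda^3)$, and Eq.~(\ref{snell}) gives the
angle.

By Eq.~(\ref{aperture}), $\cos q$ is at least of order $\sqrt\lambda$. The
nearest-neighbour entries of $\Gamma$ all carry the factor $2\cos q$, so
Lemma \ref{red}(c) gives
\begin{equation}
\frac{\Gamma}{2\lambda\cos q}
=T+\frac{4\delta\lambda}{\cos q}\,[\sgn(n-1)+\sgn n+\sgn(n+1)]+O(\lambda^2),
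\end{equation}
where $(T\psi)_n=\psi_{n+1}+\psi_{n-1}$. The explicit part is mirror-odd and
lies within $O(\sqrt\lambda)$ of $T$. Lemmas \ref{mirror} and \ref{stable},
with $K^{\rm ref}=T$, give $r=O(\lambda^2)$. For the plain step the matrix is
still $T+O(\sqrt\lambda)$, and $T$ does not reflect, so $r=O(\sqrt\lambda)$.
This proves Theorem \ref{holes}.

\section{Lensing}

We now place two interfaces back to back. Fix an integer $L\ge6$, use
Eq.~(\ref{profile}) for $n\le L/2$, and set $U_n=U_{L-n}$ otherwise. Let
$G_q(n,n')$ be the Green function at $E+i0$ and transverse wavenumber $q$,
with $E$ given by Eq.~(\ref{energy}). It is the response in column $n$ to a
weak monochromatic source in column $n'$. Let $G_q^{\rm bulk}$ be the same
quantity when the outer medium fills the lattice.

\begin{theorem}\label{lens}
For $2\le d\le L-2$, as $\lambda\to0$ at fixed $L$,
\begin{equation}\label{image}
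G_q(2L-d,-d)=(-1)^L\,G^{\rm bulk}_q(-d,-d)\,[1+O(\lambda^5)].
\end{equation}
The estimate is uniform on compact sets of $q$ with $\cos q\ne0,\rho$. It
covers both propagating waves ($\cos q>\rho$) and evanescent waves
($\cos q<\rho$).
\end{theorem}

The construction of Eq.~(\ref{Kstar}) is local. Row $n$ of each $\Gamma'_j$
with $j\le5$ depends on $u$ and $u'$ only within two columns of $n$, and on
$u''$ only in column $n$. So Eq.~(\ref{Kstar}) also holds for the slab. The
rows $n\le L-3$ of $K^*$ are those of the interface at $0$, and the rows
$n\ge3$ are those of its mirror image at $L$. Rows at least three columns
from both faces are bulk rows.

Let $\zeta^n$ be the outer bulk solution of $K^*\psi=0$ that travels or
decays to the right. Thus $\zeta=e^{ik}$ or $0<\zeta<1$. Start on the right
and apply Lemma \ref{mirror} first at $L$ and then at $0$. This gives
\begin{equation}
\varphi_+(n)=
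\begin{cases}
(-1)^L\zeta^{\,n-2L}, & n\ge L+2,\\
(-1)^n\zeta^{-n}, & 2\le n\le L-2,\\
\zeta^{\,n}, & n\le-2 .
\end{cases}
\end{equation}
The middle line shows that evanescent waves grow inside the slab. Also
$\varphi_-(n)=\zeta^{-n}$ for $n\le-2$, so the Wronskian takes its nonzero
bulk value. Equation (\ref{kernel}) then gives Eq.~(\ref{image}) exactly for
$K^*$. The factors in Eq.~(\ref{congr}) are the same on both sides of the
slab and in the bulk, so they cancel.

It remains to restore the $O(\lambda^5)$ remainder. For evanescent $q$, the
kernel (\ref{kernel}) decays exponentially, so $K^*$ has a uniformly bounded
inverse on $\ell^2$ and a Neumann series applies. For propagating $q$ we use
Lemma \ref{stable}. Its solution is the retarded one, because a small
positive imaginary part of $E$ moves $k_\pm$ into the upper half-plane and
makes that solution square summable. The same estimates apply to
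$G_q^{\rm bulk}$. This proves Theorem \ref{lens}.

The field in the source column is thus reproduced $2L$ columns away, up to an
overall sign. Any fixed transverse wavenumber short of the zone boundary
$|q|=\pi/2$ is recovered, apart from the grazing value. The diffraction limit
$|q|<\arccos\rho$ therefore does not restrict the image. In the mean-field
and tight-binding models the remainder is absent, and Eq.~(\ref{image}) is
exact.

\section{Conclusions}

We have proved that excitations of the full Bose-Hubbard model refract
negatively at an interface in the onsite interaction. Tuning the interaction
on three columns lowers the reflection probability from order one to
$O[(\kappa/U)^{10}]$, and two such interfaces form a lens with subwavelength
resolution. The gain comes from mirror antisymmetry, together with the
absence of second-neighbour terms in the inverse Green function below sixth
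order. We have also shown that the exclusion of holes at unit filling is an
artefact of mean-field theory.

The theorems concern a single excitation near a design energy, at
sufficiently small $\kappa/U$. We have not estimated the numerical size of
this range or shown that the exponents are optimal. Near the tip of a Mott
lobe, reflectionless refraction is established here only at the mean-field
level.

\end{document}
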